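# Boundedly many parts suffice for the modularity of a random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the "few parts" conjecture of McDiarmid and Skerman: there is an absolute constant $K$ such that partitions into at most $K$ parts asymptotically attain the modularity of $G_{n,p}$ whenever $np\to\infty$. For $p\ge n^{-1/3}\log^3 n$, with high probability every exactly optimal partition has at most $K$ parts, all of linear size. We also show that three parts do not suffice, and that $q^*(G_{n,p})\sim\gamma\sqrt{(1-p)/(np)}$ when $np(1-p)\to\infty$, for a constant $0.95\le\gamma\le1.121$.

## 1. Introduction

For a graph $G=(V,E)$ with at least one edge and a partition $\mathcal A$ of $V$, the modularity score is
$$q_{\mathcal A}(G)=\sum_{A\in\mathcal A}\left(\frac{e(A)}{e(G)}-\frac{\operatorname{vol}(A)^2}{\operatorname{vol}(V)^2}\right),$$
where $\operatorname{vol}$ denotes the sum of degrees. Let $q^*(G)$ be the maximum over all partitions, and $q_{\le k}(G)$ the maximum over partitions with at most $k$ parts. A partition attaining $q^*(G)$ is *optimal*. Throughout, $p=p(n)$, and "whp" means with probability tending to 1 as $n\to\infty$.

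Using spin glass heuristics, Reichardt and Bornholdt [12] predicted that $q^*(G_{n,p})\approx0.97\sqrt{(1-p)/(np)}$, attained with five parts. The number of parts cannot be literally bounded when $np$ is constant, since each isolated edge forms its own part. McDiarmid and Skerman [6, concluding remarks] proposed the following version.

**Conjecture.** There is an integer $k$ such that for each $\varepsilon>0$ there is $c$ for which $np\ge c$ implies $q_{\le k}(G_{n,p})\ge(1-\varepsilon)q^*(G_{n,p})$ whp.

### Previous results

Dinh and Thai [2] proved that $q_{\le k}\ge(1-1/k)q^*$ for every graph. The *fattening lemma* of McDiarmid and Skerman [7] amalgamates small parts until each has at least an $\eta$ fraction of the volume, and loses less than $2\eta$ in score. In both results the number of parts must grow as the error shrinks.

For the value, [6] proved that $q^*(G_{n,p})=\Theta((np)^{-1/2})$ whp for $1/n\le p\le0.99$. Rybarczyk and Sulkowska [13] gave explicit constants for sparse graphs of large average degree. Their lower constant is $0.7632$, which comes from the bisection theorem of Dembo, Montanari and Sen [1], and their upper constant is $2.43$. For sufficiently dense graphs, the spectral bound of [6] and standard eigenvalue estimates give the upper constant $2$. See [8] for a survey.

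### New results

**Theorem 1.** There are absolute constants $\eta,c_0,C>0$ such that the following hold whp for $G=G_{n,p}$ whenever $d=np\ge c_0$. Put $K=\lfloor1/\eta\rfloor$.

- **(a)** In every optimal partition, the parts of size less than $\eta n$ together contain at most $Cn(\log d)^4d^{-3/2}$ vertices.
- **(b)** $q_{\le K}(G)\ge\big(1-C(\log d)^5d^{-2}\big)\,q^*(G)$.
- **(c)** If $p\ge n^{-1/3}\log^3n$, every optimal partition has at most $K$ parts, each of size at least $\eta n$.

Part (b) proves the conjecture.

**Theorem 2.** There are constants $\gamma_2\le\gamma_3\le\cdots$, with limit $\gamma$, with the following property. For each $k\geq2$ and $\varepsilon>0$ there is $c$ such that, if $np(1-p)\ge c$, then whp
$$\left|\sqrt{\tfrac{np}{1-p}}\;q_{\le k}(G_{n,p})-\gamma_k\right|\le\varepsilon,\qquad \left|\sqrt{\tfrac{np}{1-p}}\;q^*(G_{n,p})-\gamma\right|\le\varepsilon.$$
Moreover,
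$$\gamma_3\le0.94,\qquad 0.95\le\gamma_4\le\gamma\le1.121 .$$

Thus $\gamma=\gamma_K$, and the least $k$ for which the conjecture holds is at least 4. We do not determine whether it is 5.

### Method

We follow the strategy of [7]: amalgamate small parts, and then apply probabilistic estimates to the resulting sets. Here the outcome is that optimal partitions are already almost fat.

Suppose that a set $S$ of $\mu n$ vertices is a union of parts of an optimal partition. In suitable units, deleting $S$ lowers the optimum by $O(\mu^{3/2}\sqrt{\log(1/\mu)})$. On the other hand, suppose that an optimal partition of $G-S$ has four large parts. Then inserting the vertices of $S$ into that partition gains at least a constant times $\mu^{4/3}$. For small $\mu$ these estimates are incompatible.

With only three large parts, the second exponent would be $3/2$ and the argument would fail. This is why we need the strict inequality $\gamma_3<\gamma_4$.

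Sections 2–4 deduce Theorem 1 from Theorem 2. Sections 5–7 prove Theorem 2 and do not use Section 4. The letter $C$ denotes absolute constants that may change from line to line.

## 2. Amalgamation, deletion and insertion

Let $M$ be the adjacency matrix, $\mathbf d=M\mathbf 1$ and $\nu=\operatorname{vol}(V)$. The modularity matrix $B=M-\mathbf d\mathbf d^{T}/\nu$ satisfies $B\mathbf 1=0$. Write $B(X,Y)=\mathbf 1_X^TB\mathbf 1_Y$ and $B(X)=B(X,X)$, so that $\nu q_{\mathcal A}=\sum_{A\in\mathcal A}B(A)$. Put $Q=\nu q^*$ and $Q_k=\nu q_{\le k}$.

For a matrix $X$, let $\|X\|_{S,T}$ be the maximum of $|x^TXy|$ over vectors $x,y$ with entries in $[-1,1]$, supported on $S,T$ respectively. Set $N(S)=\|B\|_{S,S}$, which is increasing in $S$. For independent uniform signs $\epsilon_i$,
$$\sum_i y_i^TXz_i=\mathbb E\Big(\sum_i\epsilon_iy_i\Big)^TX\Big(\sum_i\epsilon_iz_i\Big).\tag{1}$$

Given $S\subset V$, put $U=V\setminus S$ and suppose that $G-S=G[U]$ has an edge. Let $B'$ and $\operatorname{vol}'$ refer to $G-S$. For $A\subseteq U$ define
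$$t_A=\frac{\operatorname{vol}'(A)}{\operatorname{vol}'(U)},\qquad z_A=\mathbf 1_A-t_A\mathbf 1_U.$$
Then
$$\mathbf 1_U^TMz_A=0,\qquad z_A^TMz_A=B'(A).\tag{2}$$

**Lemma 3.** Let $S$ be a union of parts of an optimal partition $\mathcal A$, and let $\Sigma=\sum_{A\in\mathcal A,\,A\subseteq S}B(A)$. Then $0\le B(S)\le\Sigma\le N(S)$. Furthermore:

- **(a)** if at most $k$ parts lie outside $S$, then $Q_k(G)\ge Q(G)-2\Sigma/k$;
- **(b)** if $G-S$ has an edge, then $Q(G)\le Q(G-S)+3N(S)$.

*Proof.* Merging two parts cannot raise the score, so $B(A,A')\le0$ for distinct parts. Hence $B(S)=-B(S,U)\ge0$ and $B(S)\le\Sigma$. Identity (1) gives $\Sigma\le N(S)$.

For (a) we amalgamate at random, as in [2]. Take $k$ bins and put the parts outside $S$ into distinct bins. Put each part inside $S$ into an independent uniformly random bin. The expected change in $\sum B(A)$ is
$$\frac{B(S)-\Sigma+2B(S,U)}{k}=-\frac{B(S)+\Sigma}{k}\ge-\frac{2\Sigma}{k}.$$

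For (b), let $A\subseteq U$ be a part. Since $z_A=\mathbf 1_A+t_A\mathbf 1_S-t_A\mathbf 1$, (2) gives
$$B'(A)\ge z_A^TBz_A=B(A)+2t_AB(A,S)+t_A^2B(S)\ge B(A)+2B(A,S).$$
Summing over these parts gives $Q(G-S)\ge Q(G)-\Sigma-2B(S)$. ∎

Now let $S$ be any set such that $G-S$ has an edge, and let $\mathcal B$ be an optimal partition of $G-S$. For $v\in S$ and $A\in\mathcal B$ put
$$g_A(v)=(Mz_A)_v=e(v,A)-t_Ae(v,U),\qquad Z_v=\max_{A\in\mathcal B}g_A(v)-\sum_{A\in\mathcal B}t_Ag_A(v)\ge0.$$
Let $N'(S)$ be the maximum of $|\mathbf 1_S^TMz|$ over all $z$ supported on $U$ with $\|z\|_\infty\le1$ and $\mathbf 1_U^TMz=0$.

**Lemma 4.** We have
$$Q(G)\ge Q(G-S)+2\sum_{v\in S}Z_v-4N(S)-12N'(S)\frac{\operatorname{vol}(S)}{\nu}.$$

*Proof.* Add each $v\in S$ to a part maximising $g_A(v)$. Let $S_A$ be the set added to $A$, and put $y_A=\mathbf 1_{S_A}-t_A\mathbf 1_S$. Then $\mathbf 1_{A\cup S_A}=y_A+z_A+t_A\mathbf 1$, so
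$$B(A\cup S_A)=B'(A)+2y_A^TMz_A+y_A^TBy_A-\frac{(\mathbf d^Tz_A)(2\mathbf d^Ty_A+\mathbf d^Tz_A)}{\nu}.$$
Summed over $A$, the first two terms give $Q(G-S)+2\sum_v Z_v$.

For the other two terms use (1). The vectors $y=\sum\epsilon_Ay_A$ and $z=\sum\epsilon_Az_A$ have entries in $[-2,2]$. So $|y^TBy|\le4N(S)$ and $|\mathbf d^Ty|\le2\operatorname{vol}(S)$. By (2),
$$|\mathbf d^Tz|=|\mathbf 1_S^TMz|\le2N'(S)\le2\operatorname{vol}(S).$$
The lemma follows. ∎

## 3. Uniform estimates for the random graph

Let $G=G_{n,p}$ and define
$$D=np(1-p),\qquad W=M-p\mathbf 1\mathbf 1^T,\qquad \mu_0=(\log D)^4D^{-3/2}.$$
Assume that $D\ge D_0$, a sufficiently large constant. Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. For a set $S$ we always write $s=|S|=\mu n$ and $L=\log(e/\mu)$.

**Lemma 5.** Whp all of the following hold.

- **(a)** For all $X,Y\subseteq V$, $\ \mathbf 1_X^TM\mathbf 1_Y=p|X||Y|+O(n^2pD^{-1/2})$.
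- **(b)** For every $S$ with $\mu_0\le\mu\le1/2$,
$$N(S)+N'(S)\operatorname{vol}(S)/\nu\le Cs\big(\sqrt{\mu DL}+L\big).$$
- **(c)** For every family $\mathcal F$ of disjoint vertex sets and every $S$ with $\mu\le1/2$,
$$\sum_{A\in\mathcal F}B(A)=\sum_{A\in\mathcal F}(\Pi\mathbf 1_A)^TW\,\Pi\mathbf 1_A+O(n),\tag{3}$$
$$\Big|\sum_{A\in\mathcal F}\big(B(A)-B'(A\setminus S)\big)\Big|\le Cn\big(\sqrt{\mu D}+1\big).\tag{4}$$

*Proof.* We first show that whp, for all nonempty $S$,
$$\|W\|_{S,S}\le Cs(\sqrt{\mu DL}+L),\qquad\|W\|_{S,V}\le Cn(\sqrt{\mu D}+1).\tag{5}$$
It suffices to consider sign vectors $x,y$ on $S,T$, where $T=S$ or $T=V$. The diagonal contributes at most $s$ to $|x^TWy|$. The rest is a sum of independent centred variables bounded by 2, with total variance at most $4s|T|D/n$. By Bernstein's inequality, its absolute value exceeds $C(\sqrt{s|T|D\lambda/n}+\lambda)$ with probability at most $2e^{-\lambda}$.

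For $T=S$ take $\lambda=5sL$. For each $s$ there are at most $\binom ns4^s\le e^{3sL}$ choices, and $sL\ge\log(en)$. For $T=V$ take $\lambda=3n$; there are at most $6^n$ choices. A union bound proves (5).

Next, whp
$$\operatorname{vol}(S)\le4snp\quad\text{whenever }\mu\ge\mu_0.\tag{6}$$
Indeed, $\operatorname{vol}(S)/2$ is stochastically at most $\operatorname{Bin}(sn,p)$. So the failure probability for size $s$ is at most $e^{sL-snp/3}\le e^{-sD/4}$, and $sD\ge\max(D,nD^{-1/2})\ge n^{2/3}$.

Assume (5) and (6). Part (a) follows from $\|W\|_{V,V}\le Cn\sqrt D\le Cn^2pD^{-1/2}$.

For (b), take $x,y$ supported on $S$ with entries in $[-1,1]$. Then
$$x^TBy=x^TWy+p(\mathbf 1^Tx)(\mathbf 1^Ty)-(\mathbf d^Tx)(\mathbf d^Ty)/\nu.$$
We have $|\mathbf d^Tx-np\,\mathbf 1^Tx|\le\|W\|_{S,V}$, the same for $y$, and $|\nu-n^2p|\le\|W\|_{V,V}$. With (6), this gives
$$N(S)\le\|W\|_{S,S}+C\mu\|W\|_{S,V}+C\mu^2\|W\|_{V,V}.$$
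The vector $u=\mathbf 1_S-\frac{s}{n-s}\mathbf 1_U$ is orthogonal to $\mathbf 1$. For $z$ as in the definition of $N'(S)$, we therefore have $\mathbf 1_S^TMz=u^TMz=u^TWz$. Hence
$$N'(S)\le\|W\|_{S,V}+2\mu\|W\|_{V,V}.$$
Since $\operatorname{vol}(S)/\nu\le C\mu$, part (b) follows from (5).

For (c), let $x\in[-1,1]^V$. Let $x^U$ be obtained by restricting $x$ to $U$, subtracting its mean on $U$, and extending by zero. Then
$$(x|_U)^TB'(x|_U)=(x^U)^TWx^U-\frac{(\mathbf 1_U^TWx^U)^2}{\operatorname{vol}'(U)}=(x^U)^TWx^U+O(n),$$
because $n^2D/(n^2p)\le n$. This includes the case $U=V$.

The vector $x^V-x^U$ is bounded by 2 on $S$ and by $2\mu$ on $U$. So the values of the quadratic form of $W$ at $x^V$ and $x^U$ differ by at most $C(\|W\|_{S,V}+\mu\|W\|_{V,V})$. Taking $x=\sum_{A\in\mathcal F}\epsilon_A\mathbf 1_A$ and using (1) gives (3) and (4). ∎

## 4. Proof of Theorem 1

In this section we assume Theorem 2.

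**Lemma 6.** There is an absolute constant $\kappa>0$ such that, if $D\ge D_0$, whp the following holds. For every $S$ with $|S|\le\kappa n$, every optimal partition of $G-S$ has four parts $A$ with $|A|\ge\kappa n$ and $t_A\ge\kappa/2$.

*Proof.* By Theorem 2, whp
$$Q(G)-Q_3(G)\ge0.005\,n\sqrt D.\tag{7}$$
Fix $\kappa\le1/4$, take $D_0$ large enough that $\mu_0\le\kappa$, and set
$$\mathcal E=n\big(\sqrt{\kappa D\log(e/\kappa)}+\log(e/\kappa)\big).$$
Suppose that $|S|\le\kappa n$ and that an optimal partition of $G-S$ has at most three parts of size at least $\kappa n$. Let $\mathcal F$ be the family of its other parts.

Greedily amalgamate $\mathcal F$ into at most $1+1/\kappa$ groups, each covering at most $2\kappa n$ vertices. Identity (1), monotonicity of $N$ and Lemma 5(b), applied to each group, give $\sum_{A\in\mathcal F}B(A)\le C\mathcal E$. By (4), also $\sum_{A\in\mathcal F}B'(A)\le C\mathcal E$.

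Lemma 3(a) now gives $Q(G-S)-Q_3(G-S)\le C\mathcal E$. By (4) again, $Q(G)-Q_3(G)\le C\mathcal E$. This contradicts (7) if $\kappa$ is small and then $D_0$ is large.

Finally, $t_A=|A|/|U|+O(D^{-1/2})$ by Lemma 5(a). ∎

Fix this $\kappa$. It is absorbed into the constants $C$ from now on.

**Lemma 7.** Fix $S$, and condition on $G-S$. Let $\mathcal B$ be an optimal partition of $G-S$, chosen as a function of $G-S$, that has four parts as in Lemma 6. For every $w\ge1$,
$$\mathbb P\Big(\sum_{v\in S}Z_v\le sw\ \Big|\ G-S\Big)\le\big(Cw^3D^{-3/2}\big)^s.$$

*Proof.* Call the four parts $A_1,\dots,A_4$, and write $t_i=t_{A_i}$ and $g_i=g_{A_i}(v)$. Order them so that $t_4$ is the largest. Since $\sum_At_A=1$,
$$Z_v=\sum_At_A\big(\max_{A'}g_{A'}(v)-g_A(v)\big)\ge\frac\kappa2\max_{i\le3}|g_i-g_4|.$$

Put $X_i=e(v,A_i)$, and condition also on the edges from $v$ to $U\setminus(A_1\cup A_2\cup A_3)$. For $i\le3$,
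$$g_i-g_4=X_i+u_i(X_1+X_2+X_3)+c_i,$$
where $u_i=t_4-t_i\ge0$ and $c_i$ is fixed. The inverse of the matrix $I+u\mathbf 1^T$ is $I-u\mathbf 1^T/(1+\mathbf 1^Tu)$, whose $\ell^\infty$ operator norm is at most 4. So the event $Z_v\le w$ confines each of $X_1,X_2,X_3$ to a fixed interval of length at most $Cw$.

These are independent binomial variables with variance at least $\kappa D$, so their atoms have mass at most $C/\sqrt D$. Therefore $\mathbb P(Z_v\le w)\le Cw^3D^{-3/2}$ for all $w\ge1$. It follows that
$$\mathbb Ee^{-Z_v/w}\le\sum_{j\ge1}e^{1-j}\,\mathbb P(Z_v\le jw)\le Cw^3D^{-3/2}.$$
Given $G-S$, the variables $Z_v$ for $v\in S$ are independent. Markov's inequality applied to $\exp(-\sum_v Z_v/w)$ finishes the proof. ∎

**Proposition 8.** There are absolute constants $\eta_0,D_0>0$ such that, if $D\ge D_0$, whp the following holds. In every optimal partition, the parts of size less than $\eta_0n$ cover fewer than $\mu_0n$ vertices.

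*Proof.* We will choose $\eta_0\le\kappa/2$ small, and then $D_0$ large, so that in particular $\mu_0\le\eta_0$.

Suppose that the small parts of some optimal partition cover at least $\mu_0n$ vertices. Amalgamate them one at a time until their union $S$ first has size at least $\mu_0n$. Then $\mu_0\le\mu\le2\eta_0$.

Choose an optimal partition of $G-S$ by a fixed rule. On the event of Lemma 5, Lemmas 3(b) and 4 give
$$2\sum_{v\in S}Z_v\le7N(S)+12N'(S)\operatorname{vol}(S)/\nu\le2sw,\qquad w=C_1(\sqrt{\mu DL}+L),$$
for an absolute constant $C_1\ge1$. On the event of Lemma 6, the chosen partition has four parts as required in Lemma 7.

By Lemma 7, the expected number of sets of size $s\ge\mu_0n$ having both of these properties is at most
$$\binom ns\big(Cw^3D^{-3/2}\big)^s\le\Big[C\Big(\mu^{1/2}L^{3/2}+\frac{L^3}{\mu D^{3/2}}\Big)\Big]^s\le\Big[C\Big(\mu^{1/2}L^{3/2}+\frac1{\log D}\Big)\Big]^s.$$
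Choose $\eta_0$ and $D_0$ so that the last bracket is at most $1/2$ for all $\mu\le2\eta_0$.

For fixed $s$, the corresponding term occurs only if $s\ge\mu_0n$, which forces $D\ge(n/s)^{2/3}$. So that term tends to 0 as $n\to\infty$. By dominated convergence, the sum over $\mu_0n\le s\le2\eta_0n$ tends to 0. ∎

*Proof of Theorem 1.* By splitting the sequence $p(n)$, we may treat $p\le1/2$ and $p>1/2$ separately. Take
$$\eta=\min\{\eta_0,\ 10^{-4}/(1+2D_0)\}.$$

**Case $p\le1/2$.** Here $d/2\le D\le d$, so Proposition 8 gives (a). Let $T$ be the union of the parts of size less than $\eta n$ in an optimal partition. If $T$ is nonempty, it lies in a set of size $\lceil\mu_0n\rceil\le2\mu_0n$. Lemmas 3(a) and 5(b) then give
$$Q-Q_K\le2N(T)\le Cn\mu_0\log D.$$
Since whp $Q\ge0.9\,n\sqrt D$, part (b) follows. Under the hypothesis of (c), the bound in (a) is less than 1 for large $n$, which proves (c).

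**Case $p>1/2$.** We show that whp no optimal partition has a part of size less than $\eta n$. This gives (a), (b) and (c).

Let $A$ be a part of an optimal partition, with $|A|=s$, and let $\bar v$ be its volume in the complement of $G$. By Lemma 3,
$$0\le B(A)\le s(s-1)-\frac{(s(n-1)-\bar v)^2}{n(n-1)}\le s\Big(\frac{s+2\bar v}{n}-1\Big).$$
Put $\alpha=10^{-4}/(1+n(1-p))$. If $s\le\alpha n$, then $\bar v\ge n/4$, so at least $n/8$ non-edges meet $A$. The probability that some set of size at most $\alpha n$ meets this many non-edges is at most
$$2^n(8e\cdot10^{-4})^{n/8}=o(1).$$
So whp every part has size greater than $\alpha n$, where $\alpha\ge10^{-4}/(1+2D)$.

If $D<D_0$, then $\alpha\ge\eta$ and we are done. If $D\ge D_0$, then $\alpha>\mu_0$ because $D_0$ is large, and Proposition 8 excludes parts of size less than $\eta_0n$. ∎

## 5. Existence of the limits

This section adapts standard arguments: the Gaussian comparison of Guerra and Toninelli [5], and the passage from graphs to spin glasses of [1, 14].

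We use **Slepian's inequality**: if two finite centred Gaussian families have the same variances, and the first has entrywise larger covariances, then the maximum of the first is stochastically at most the maximum of the second.

Let $\Gamma$ be an $n\times n$ GOE matrix, with off-diagonal variance $1/n$ and diagonal variance $2/n$. Fix $k$. For a colouring $\sigma\in[k]^n$ put
$$x_a=\Pi\mathbf 1_{\sigma^{-1}(a)},\qquad H(\sigma)=\sum_{a=1}^kx_a^T\Gamma x_a,\qquad h_n=\mathbb E\max_\sigma H(\sigma).$$
For two colourings $\sigma,\sigma'$, define the matrix $R$ by $R_{ab}=\langle x_a,x'_b\rangle/n$. Then
$$\mathbb EH(\sigma)H(\sigma')=2n\|R\|_F^2.$$

Let $\Omega_\rho$ be the set of colourings with colour proportions $\rho$, and put $h_n(\rho)=\mathbb E\max_{\Omega_\rho}H$. There are at most $(n+1)^k$ possible vectors $\rho$, and $\operatorname{Var}H(\sigma)\le2n$. Gaussian concentration therefore gives
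$$h_n\le\max_\rho h_n(\rho)+O_k(\sqrt{n\log n}).\tag{8}$$

Split $jn$ vertices into $j$ blocks of size $n$, and consider the colourings with proportions $\rho$ in every block. For these, $R$ is the average of the matrices $R$ of the blocks. By convexity, the covariance of $H$ is at most that of a sum of $j$ independent block processes, with equality when $\sigma=\sigma'$. Slepian's inequality gives $h_{jn}\ge jh_n(\rho)$.

Also $|h_{n+1}-h_n|=O_k(\sqrt n)$. Indeed, deleting a vertex changes each $x_a$ by $O(1)$ in Euclidean norm, and $\mathbb E\|\Gamma\|_{\rm op}=O(1)$. Together with (8), these facts give $\liminf h_n/n\ge\limsup h_n/n$. Define
$$\gamma_k=\lim_{n\to\infty} h_n/n.$$

Now put $F(X)=\max_\sigma\sum_ax_a^TXx_a$. By (3), whp $Q_k=F(W)+O(n)$. Each entry of $X$ has coefficient at most 2 in absolute value in $\sum_ax_a^TXx_a$. Hence the function
$$\beta^{-1}\log\sum_\sigma\exp\Big(\beta\sum_ax_a^TXx_a\Big)$$
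has third partial derivatives $O(\beta^2)$. It is within $n\log k/\beta$ of $F(X)$.

The off-diagonal entries of both $W/\sqrt D$ and $\Gamma$ have mean 0, variance $1/n$ and third absolute moment $O(1/(n\sqrt D))$. The diagonals contribute $O(n/\sqrt D)$ in expectation. Replace the entries one at a time (Lindeberg's method), and take $\beta=D^{1/6}$. This gives
$$\big|\mathbb EF(W)/\sqrt D-h_n\big|=O_k\big(n/\beta+n\beta^2/\sqrt D\big)=O_k(nD^{-1/6}).$$

The Efron–Stein inequality gives $\operatorname{Var}F(W)=O(nD)$. Since whp $\nu=n^2p(1+O(D^{-1/2}))$, the statement about $q_{\le k}$ in Theorem 2 follows. The statement about $q^*$ then follows from the inequality $(1-1/k)q^*\le q_{\le k}\le q^*$ of [2].

It remains to prove the numerical bounds.

## 6. Upper bounds

By (8), it suffices to bound $h_n(\rho)/n$ uniformly in $\rho$. We use a simple case of Guerra's comparison [4]. Write $\varphi,\Phi$ for the standard normal density and distribution function.

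Put $\Lambda=\operatorname{diag}(\rho)-\rho\rho^T$ and $\tau=\operatorname{tr}\Lambda=1-\sum_a\rho_a^2$. Expanding gives
$$\|\Lambda\|_F^2+2\rho^T\Lambda\rho=\tau(1-\tau).$$
Let $g,g^1,\dots,g^n$ be independent $N(0,\Lambda)$ vectors, and let $z$ be a standard normal variable independent of $\Gamma$. On $\Omega_\rho$, the process $J(\sigma)=2\sum_vg^v_{\sigma_v}$ has covariance $4n(\langle\Lambda,R\rangle+\rho^T\Lambda\rho)$.

The covariance of $H+\sqrt{2n\tau(1-\tau)}\,z$ exceeds this by $2n\|R-\Lambda\|_F^2$, which vanishes when $\sigma=\sigma'$. Put $Y=\max_ag_a$. The inequalities of Slepian and Jensen give
$$h_n(\rho)\le\mathbb E\max_{\Omega_\rho}J\le2n\,\mathbb EY,\tag{9}$$
$$\frac{h_n(\rho)}n\le\frac1m\log\mathbb Ee^{2mY}-m\tau(1-\tau)\qquad(m>0).\tag{10}$$

### 6.1. Proof that $\gamma\le1.121$

If $\Phi(-x)=\rho_a$, the sum of the largest $\rho_an$ among $n$ standard normal variables has expectation at most $n(\rho_ax+\mathbb E(z-x)_+)=n\varphi(x)$. Since $\Lambda_{aa}=\rho_a(1-\rho_a)$ and $\sum_a\rho_a=1$, the first inequality in (9) gives
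$$\gamma\le2\sup_xe^{b(x)},\qquad b(x)=\log\varphi(x)+\tfrac12\log\frac{\Phi(x)}{\Phi(-x)}.$$
Because $-1<(\log\Phi)''<0$, we have $b''\le-1/2$. Hence $\sup b\le b(x_0)+b'(x_0)^2$ for every $x_0$. At $x_0=0.88$ we have $2e^{b(x_0)}<1.1207$ and $|b'(x_0)|<0.003$. So $\gamma\le1.121$.

### 6.2. Proof that $\gamma_3\le0.94$

Let $k=3$. Write $y_a=\rho_a-1/3$ and $\delta=\sum_a y_a^2$, so that $\tau=2/3-\delta$.

**Case $\delta\ge0.05$.** By symmetry,
$$2\mathbb EY=\mathbb E(\max_ag_a-\min_ag_a)=\tfrac12\sum_{a<b}\mathbb E|g_a-g_b|.$$
The three variances $\operatorname{Var}(g_a-g_b)$ sum to $3\tau$. Thus (9) and Cauchy–Schwarz give $h_n(\rho)/n\le\sqrt{9\tau/(2\pi)}<0.94$.

**Case $\delta\le0.05$.** Let $\xi$ be a standard Gaussian vector in the plane $\mathbf 1^\perp\subset\mathbb R^3$, and put $\mathcal M(\theta)=\mathbb Ee^{\theta\max_a\xi_a}$. A Gaussian change of measure gives
$$\mathcal M(\theta)=3e^{\theta^2/3}P(\theta),\qquad P(\theta)=\mathbb P(z_1+\theta\ge\max(z_2,z_3)),$$
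where the $z_i$ are independent standard normal variables. Here $P(0)=1/3$ and $P'(\theta)=\pi^{-1/2}e^{-\theta^2/4}\Phi(\theta/\sqrt6)$.

For $x\ge0$ we have $x-x^3/6\le\sqrt{2\pi}\,(\Phi(x)-\frac12)\le x$. Integrating gives
$$P(\theta)=\Phi(\theta/\sqrt2)-\frac16+\lambda_\theta\,\frac{1-e^{-\theta^2/4}}{\pi\sqrt3},\qquad 1-\frac{\theta^2}{36}\le\lambda_\theta\le1.$$
Consequently
$$2.650\le\mathcal M(1)\le2.656,\qquad\mathcal M(2)\le9.912,\qquad\operatorname{Var}(e^{\max_a\xi_a})\le1.7^2.\tag{11}$$

We now compare $g$ with $\xi$. Write the eigenvalues of $\Lambda$ on $\mathbf 1^\perp$ as $\frac\tau2(1\pm\sqrt u)$. Their product is $3\rho_1\rho_2\rho_3$. Since $\sum_ay_a=0$, we have $|y_1y_2y_3|\le\delta^{3/2}/\sqrt{54}$, and so
$$\tau^2u=\tau^2-12\rho_1\rho_2\rho_3=\tfrac23\delta+\delta^2-12y_1y_2y_3\le\delta\big(\sqrt{2/3}+\sqrt\delta\big)^2.$$
Thus $u\le2.85\,\delta\le0.1425$.

Let $\ell$ be the density of $\sqrt{2/\tau}\,g$ with respect to the law of $\xi$. Let $\bar\ell$ be its average over the three rotations by multiples of $2\pi/3$. If $\ell_1,\ell_2$ are the relative densities of centred Gaussians with covariances $I+E_1$ and $I+E_2$, where $\|E_i\|_{\rm op}<1$, then Gaussian integration gives $\mathbb E[\ell_1(\xi)\ell_2(\xi)]=\det(I-E_1E_2)^{-1/2}$. In our case each $E_i$ is $\sqrt u$ times a reflection. Hence
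$$\operatorname{Var}\bar\ell(\xi)=\frac1{3(1-u)}+\frac2{3\sqrt{1+u+u^2}}-1\le\frac{u^2}4+\frac{u^3}{1-u}\le(1.85\,\delta)^2.$$
For the first inequality, the Taylor coefficients of $(1+u+u^2)^{-1/2}$ are the values of the Legendre polynomials at $-1/2$. They begin $1,-\frac12,-\frac18$ and are all at most 1.

The function $e^{\max_a\xi_a}$ is invariant under the three rotations. So Cauchy–Schwarz and (11) give
$$\mathbb Ee^{\sqrt{2/\tau}\,Y}=\mathbb E\big[\bar\ell(\xi)\,e^{\max_a\xi_a}\big]\le2.656+1.7\cdot1.85\,\delta\le e^{0.977+1.19\delta}.$$
Taking $m=1/\sqrt{2\tau}$ in (10), we obtain
$$\frac{h_n(\rho)}n\le\sqrt{2\tau}\Big(0.977+1.19\delta-\frac{1-\tau}2\Big)\le\sqrt{\tfrac43}\,(1-0.75\delta)(0.8104+0.69\delta).$$
The right side is increasing on $[0,0.05]$, and is less than $0.9391$ at $0.05$. Therefore $\gamma_3\le0.94$.

## 7. The lower bound for four parts

We build a colouring by the incremental method of Montanari [9], using an explicit martingale. The next lemma is the only form of the method that we need.

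**Lemma 9.** Let $\zeta=(\zeta_0,\zeta_1,\dots,\zeta_r)$ have independent components, where $\zeta_0$ is a random vector and $\zeta_1,\dots,\zeta_r$ are standard normal. Let $u_i=u_i(\zeta_0,\dots,\zeta_{i-1})$, for $1\le i\le r$, be bounded and orthonormal in $L^2$. One can couple $\Gamma$ with independent copies $\zeta(1),\dots,\zeta(n)$ of $\zeta$ so that, for every bounded measurable $F$, the vector $x=(F(\zeta(v)))_{v\le n}$ satisfies
$$\frac1n\mathbb E\,x^T\Gamma x\longrightarrow2\sum_{i=1}^r\mathbb E[Fu_i]\,\mathbb E[F\zeta_i].$$

*Proof.* Let $\mathbf u_i,\boldsymbol\zeta_i\in\mathbb R^n$ list the $n$ copies of $u_i,\zeta_i$. Apply Gram–Schmidt to $\mathbf u_1,\dots,\mathbf u_r$, using a fixed rule in degenerate cases, to obtain orthonormal vectors $q_1,\dots,q_r$. Then $q_i$ depends only on the copies of $\zeta_0,\dots,\zeta_{i-1}$. By the law of large numbers, $\|q_i-\mathbf u_i/\sqrt n\|\to0$ in probability.

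Let $P_i$ be the projection onto $\{q_1,\dots,q_i\}^\perp$, with $P_0=I$. Using a further independent GOE matrix $\Gamma'$ and independent standard normal variables $z_i$, set
$$\Gamma=\frac1{\sqrt n}\sum_{i=1}^r\Big(q_i(P_i\boldsymbol\zeta_i)^T+(P_i\boldsymbol\zeta_i)q_i^T+\sqrt2\,z_iq_iq_i^T\Big)+P_r\Gamma'P_r.$$
Condition on the copies of $\zeta_0,\dots,\zeta_{i-1}$. By orthogonal invariance and backward induction on $i$, the sum of the terms from index $i$ onward, including the final term, has the law of $P_{i-1}\Gamma'P_{i-1}$. Thus $\Gamma$ is a GOE matrix.

The terms involving $z_i$ and $\Gamma'$ have mean zero given all the copies of $\zeta$. Hence
$$\frac1n\mathbb E\,x^T\Gamma x=2\sum_i\mathbb E\left[\frac{\langle x,q_i\rangle}{\sqrt n}\cdot\frac{\langle x,P_i\boldsymbol\zeta_i\rangle}{n}\right].$$
Also $\mathbb E\|\boldsymbol\zeta_i-P_i\boldsymbol\zeta_i\|^2=i$. By the law of large numbers, the $i$th product converges in probability to $\mathbb E[Fu_i]\,\mathbb E[F\zeta_i]$. It is bounded in $L^2$, so its expectation converges too. ∎

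### 7.1. Reduction to Gaussian noise stability

Let $E=\mathbf 1^\perp\subset\mathbb R^4$. For $x\in\mathbb R^4$, put $f(x)=e_{\arg\max_ax_a}-\frac14\mathbf 1\in E$. Let $X,X'$ be jointly Gaussian standard vectors in $\mathbb R^4$ with $\mathbb EX'X^T=tI$, and define
$$\mathcal S(t)=\mathbb E\langle f(X),f(X')\rangle.$$
By Hermite expansion, $\mathcal S$ is a nonconstant power series with nonnegative coefficients.

Write $\psi(x)=\arccos(-x)$. The expected maximum of four independent standard normal variables is $m_4=3\psi(1/3)/\pi^{3/2}$. We claim that
$$\gamma_4\ge2m_4\int_0^1\sqrt{\mathcal S'(t)/3}\;dt.\tag{12}$$

Take independent standard Gaussian vectors $\xi_1,\dots,\xi_T$ in $E$, and put
$$F=f(\xi_1+\dots+\xi_T),\qquad\Delta_j=\mathbb E[F\mid\xi_1,\dots,\xi_j]-\mathbb E[F\mid\xi_1,\dots,\xi_{j-1}].$$
A linear map of $E$ that commutes with all coordinate permutations is a scalar. Computing traces therefore gives
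$$\mathbb EF\Delta_j^T=\mathbb E\Delta_j\Delta_j^T=c_j^2I_E,\qquad\mathbb EF\xi_j^T=\frac{m_4}{3\sqrt T}I_E,$$
where $c_j>0$ and $3c_j^2=\mathcal S(j/T)-\mathcal S((j-1)/T)$.

Apply Lemma 9 with $\zeta_0=\xi_1$, using an orthonormal basis of $E$. For $j=1,\dots,T-1$, take the three coordinates of $\Delta_j/c_j$ as the next three variables $u_i$. Pair them with the three coordinates of $\xi_{j+1}$ as the variables $\zeta_i$.

Colour each vertex by the maximising coordinate of its copy of $\xi_1+\dots+\xi_T$. For each colour $a$, the vector $x_a$ differs from $(F_a(\zeta(v)))_{v\le n}$ by a vector of mean square norm $O(1)$. Summing the conclusion of Lemma 9 over the coordinates of $F$ gives
$$\gamma_4\ge2m_4\sum_{j<T}c_j/\sqrt T.$$
By Cauchy–Schwarz, $c_j/\sqrt T\ge\int_{(j-1)/T}^{j/T}\sqrt{\mathcal S'(t)/3}\,dt$. Letting $T\to\infty$ proves (12).

### 7.2. An explicit lower bound for $\mathcal S'$

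We use **Plackett's identity** [11]. For a nondegenerate centred Gaussian vector, consider the probability that all coordinates are positive. Its derivative with respect to the covariance of two distinct coordinates equals their joint density at $(0,0)$, multiplied by the conditional probability that the remaining coordinates are positive given that those two vanish. We also use the fact that two centred jointly Gaussian variables with correlation $c$ are both positive with probability $\psi(c)/(2\pi)$.

Let $\mathcal O(r,c,c')$ be the probability that all coordinates are positive for a centred Gaussian vector $(u_1,u_2,v_1,v_2)$ with positive definite covariance matrix
$$\begin{pmatrix}1&r&c&rc\\ r&1&rc&c'\\ c&rc&1&r\\ rc&c'&r&1\end{pmatrix}.$$

**Lemma 10.** If $c'\ge c$, then
$$4\pi^2\mathcal O(r,c,c')\ge\omega(r,c,c'):=\psi(r)^2-\psi(-rc)^2+\psi(c)\psi(c').$$

*Proof.* When $c'=c$, equality holds. This case is classical (compare [3]), and we verify it. The covariance matrix is then a Kronecker product. Inverting it shows that the conditional correlation of $u_1,v_1$ given the other two variables is $c$, and that of $u_1,v_2$ is $-rc$. Plackett's identity gives
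$$4\pi^2\frac{d}{dc}\mathcal O(r,c,c)=\frac{2\psi(c)}{\sqrt{1-c^2}}+\frac{2r\psi(-rc)}{\sqrt{1-r^2c^2}}=\frac d{dc}\omega(r,c,c).$$
Both $4\pi^2\mathcal O(r,c,c)$ and $\omega(r,c,c)$ equal $\psi(r)^2$ at $c=0$.

Now increase $c'$ from $c$. Given $u_2,v_2$, the variables $(u_1\pm v_1)/\sqrt2$ are independent, with variances
$$(1\pm c)-\frac{r^2(1\pm c)^2}{1\pm c'}.$$
The first variance is nondecreasing in $c'$ and the second is nonincreasing. So the conditional correlation of $u_1,v_1$ stays at least $c$. Plackett's identity then gives
$$4\pi^2\,\partial_{c'}\mathcal O\ge\frac{\psi(c)}{\sqrt{1-c'^2}}=\partial_{c'}\omega.\qquad∎$$

By symmetry,
$$\mathcal S(t)+\tfrac14=4\,\mathbb P(X_1>X_a\text{ and }X'_1>X'_a\text{ for }a=2,3,4).$$
The covariance of $X_1-X_a$ and $X'_1-X'_b$ is $2t$ if $a=b$, and $t$ otherwise. So for $0\le t<1$, Plackett's identity gives
$$\mathcal S'(t)=\frac6\pi\left(\frac{p_1(t)}{\sqrt{1-t^2}}+\frac{p_2(t)}{\sqrt{1-t^2/4}}\right).$$
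Here $p_1(t)$ is the conditional probability of the remaining four inequalities given $X_1=X_2$ and $X'_1=X'_2$. Similarly, $p_2(t)$ is the conditional probability of the remaining four given $X_1=X_2$ and $X'_1=X'_3$.

Under the first conditioning, replace $X_1$ by $(X_1+X_2)/2$, and likewise for $X'_1$. The four differences are then independent of the conditioning variables, and we find $p_1(t)=\mathcal O(1/3,t,t)$.

Under the second conditioning, the covariance matrix of $(X_1-X_3,\,X_1-X_4,\,X'_1-X'_2,\,X'_1-X'_4)$ is, with $a=1-t^2$,
$$\frac1{4-t^2}\begin{pmatrix}6a&2a&-3ta&-ta\\2a&6-2t^2&-ta&5t-t^3\\-3ta&-ta&6a&2a\\-ta&5t-t^3&2a&6-2t^2\end{pmatrix}.$$
Normalising and applying Lemma 10, we obtain $\mathcal S'(t)\ge\frac3{2\pi^3}\Psi(t)$, where
$$\Psi(t)=\frac{\omega(\frac13,t,t)}{\sqrt{1-t^2}}+\frac1{\sqrt{1-t^2/4}}\;\omega\!\left(\sqrt{\frac{1-t^2}{9-3t^2}},\ -\frac t2,\ \frac{5t-t^3}{6-2t^2}\right).$$

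### 7.3. Bounding the integral

Since $\mathcal S'$ has nonnegative Taylor coefficients, the function $y\mapsto\sqrt{\mathcal S'(e^y)}$ is nondecreasing and log-convex, hence convex. Jensen's inequality gives
$$\int_a^b\sqrt{\mathcal S'(x)}\,dx\ge(b-a)\sqrt{\mathcal S'(t)}\qquad\text{whenever}\quad\log t\le\frac1{b-a}\int_a^b\log x\,dx.$$
So finitely many values of the elementary function $\Psi$ give a rigorous lower bound. Each point $t$ in the table satisfies this condition for its interval.

| Interval | $t$ | Lower bound on $\sqrt{\Psi(t)}$ |
|---|---|---|
| $[0,\,0.2]$ | 0.07 | 2.75 |
| $[0.2,\,0.4]$ | 0.29 | 2.96 |
| $[0.4,\,0.6]$ | 0.496 | 3.24 |
| $[0.6,\,0.76]$ | 0.678 | 3.65 |
| $[0.76,\,0.88]$ | 0.819 | 4.26 |
| $[0.88,\,0.95]$ | 0.914 | 5.19 |
| $[0.95,\,0.985]$ | 0.967 | 6.67 |
| $[0.985,\,0.997]$ | 0.9909 | 9.30 |
| $[0.997,\,1]$ | 0.9984 | 14.4 |

The last column, weighted by the interval lengths, sums to $3.63675$. By (12),
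$$\gamma_4\ge\frac{3\sqrt2\,\psi(1/3)}{\pi^3}\cdot3.63675>0.2614\cdot3.63675>0.95.$$
This completes the proof of Theorem 2, and hence of Theorem 1. ∎

**Remark.** The constants $\gamma_k$ are ground state energies of a centred version of the Potts spin glass studied in [10]. The predictions of [12] now amount to two statements about these constants: that $\gamma_4<\gamma_5=\gamma$, and that $\gamma\approx0.97$. Both remain open.
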